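\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\EE{{\mathcal E}}
\def\HH{{\mathcal H}}
\def\II{{\mathcal I}}
\def\eps{\varepsilon}
\def\ok{\overline{\kappa}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}
\title[Boundary Harnack principle in non-smooth open sets]{The boundary Harnack principle for jump kernels decaying at the boundary of non-smooth open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider symmetric jump processes in an open set $D\subset\R^d$ whose jump kernels decay at the boundary and whose killing functions are at most critical. The kernel and the killing function are only measurable, and the latter may vanish. In every fat open set we obtain sharp two-sided estimates for all non-negative functions harmonic near a portion of the boundary, a necessary and sufficient condition for the boundary Harnack principle, and sharp Green function estimates. For the four-parameter kernels of Kim, Song and Vondra\v{c}ek, the principle holds if and only if the decay index of the survival probability is smaller than $\alpha+\beta_2$. This is always so when $\beta_1\le\beta_2$. Under critical killing, the principle holds in all open sets if and only if $\beta_1=\beta_2$ and $\beta_3=\beta_4=0$. Earlier results for this family required a $C^{1,1}$ boundary and precise asymptotics of the kernel and of the killing function.
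\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

The boundary Harnack principle (BHP) for the isotropic $\alpha$-stable process was proved in Lipschitz domains in \cite{Bog}, in fat open sets in \cite{SW}, and in arbitrary open sets in \cite{BKK08}. It is now known for many other jump processes, including stable-like processes with measurable kernels, see \cite{BKK15,CC,CW}. In these works the intensities of jumps from two neighboring points to a distant set are comparable. This property is lost when the kernel decays at the boundary of the state space, as it does for subordinate killed processes.

Kim, Song and Vondra\v{c}ek \cite{KSV1} introduced a framework for such kernels. Let $d\ge1$, $\alpha\in(0,2)$, let $D\ne\R^d$ be a non-empty open set, and let $\delta(x)$ be the distance from $x$ to $\partial D$. Their kernels satisfy
\begin{equation}\label{e:J}
J(x,y)\asymp\frac1{|x-y|^{d+\alpha}}\,\Psi\Big(\frac{\delta(x)}{|x-y|},\frac{\delta(y)}{|x-y|}\Big),\qquad x,y\in D,
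\end{equation}
where, with $a=s\wedge t\wedge1$ and $b=(s\vee t)\wedge1$,
\begin{equation}\label{e:four}
\Psi(s,t)=a^{\beta_1}b^{\beta_2}\big[\log(1+b/a)\big]^{\beta_3}\big[\log(1+1/b)\big]^{\beta_4}.
\end{equation}
Here $\beta_i\ge0$, $\beta_1>0$ if $\beta_3>0$, and $\beta_2>0$ if $\beta_4>0$. Suppose that $D$ is the half-space, that $J$ is homogeneous, horizontally invariant and regular enough at the diagonal, and that the killing function is $cx_d^{-\alpha}$. The constant $c$ then determines an exponent $p\in((\alpha-1)_+,\alpha+\beta_1)$. By \cite[Theorems 1.3 and 1.4]{KSV1}, the BHP holds with decay rate $x_d^p$ if $p<\alpha$, or if $\beta_1=\beta_2$ and $\beta_3=\beta_4=0$, and it fails if $p>\alpha+\beta_2$.

The threshold was identified as $p=\alpha+\beta_2$ in \cite{KSV2}, and the case without killing was treated in \cite{KSV3}. The most general results known to us are due to Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV1}. They concern $C^{1,1}$ open sets, kernels which are well approximated near the boundary by half-space kernels, and killing functions with a prescribed leading term. For kernels blowing up at the boundary there is a parallel theory in $C^{1,\eta}$ open sets \cite{CKSV2}. All these papers start by computing the action of the generator on powers of a distance function, which is not possible for rough boundaries or rough coefficients. An axiomatic approach to the BHP in uniform domains, with applications to spectral fractional Laplacians, is given in \cite{Har}.

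In this paper we decide when the BHP holds using only the size of the kernel and of the killing function. Our standing assumptions are the following.

\medskip\noindent
\textbf{(A1)} $\Psi:(0,\infty)^2\to(0,\infty)$ is a symmetric Borel function, $\Psi(s,t)=\Psi(s\wedge1,t\wedge1)$, and $\Psi(s,t)\le C_1\Psi(s',t)$ whenever $s\le2s'$.

\medskip\noindent
\textbf{(A2)} $J$ is a symmetric Borel function satisfying \eqref{e:J} with comparison constant $C_2$.

\medskip\noindent
\textbf{(A3)} $\kappa$ is a Borel function on $D$ with $0\le\kappa\le C_3\delta^{-\alpha}$.

\medskip\noindent
Condition \textbf{(A1)} says that $\Psi$ is almost increasing and doubling in each variable. It holds for \eqref{e:four}, cf.\ \cite[Lemma 2.1]{KSV1}. Let $Y$ be the Hunt process in $D$, with lifetime $\zeta$ and cemetery $\partial$, associated with the closure of
$$
\EE(u,u)=\frac12\int_D\int_D(u(x)-u(y))^2J(x,y)\,dx\,dy+\int_Du^2\kappa\,dx,\qquad u\in C_c^\infty(D).
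$$
Each of our theorems uses one of two further conditions.

\medskip\noindent
\textbf{(F)} $D$ is fat with characteristics $(R,\ok)$, where $R\in(0,\infty]$ and $\ok\in(0,1/2]$. That is, $D\cap B(x,r)$ contains a ball of radius $\ok r$ for all $x\in\overline D$ and $0<r\le R$.

\medskip\noindent
\textbf{(K)} $\kappa\ge C_4\delta^{-\alpha}$ for some $C_4>0$.

\medskip\noindent
Radii are always finite. Every Lipschitz open set satisfies \textbf{(F)}.

For an open $V\subset\R^d$ let $\tau_V=\inf\{t\ge0:Y_t\notin V\}$, so that $\tau_V\le\zeta$. A measurable function $f:D\to[0,\infty]$, extended by $f(\partial)=0$, is \emph{regular harmonic} in $V$ if $f(x)=\E_xf(Y_{\tau_V})$ for all $x\in D\cap V$. For $Q\in\partial D$, let $\HH(Q,r)$ be the class of finite non-negative functions which are regular harmonic in $B(Q,r')$ for every $r'<r$. It contains the functions considered in \cite{KSV1}, namely those harmonic in $D\cap B(Q,r)$ and vanishing continuously on $\partial D\cap B(Q,r)$, see Lemma \ref{l:class}. We say that \emph{the BHP holds up to radius $r_0$} if there is $C$ such that
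$$
f(x)g(x')\le Cf(x')g(x),\qquad x,x'\in D\cap B(Q,r/2),
$$
for all $Q\in\partial D$, $r\le r_0$ and $f,g\in\HH(Q,r)$.

The role of the power $\delta(x)^p$ will be played by the survival probability
$$
w(x,r):=\P_x(\tau_{B(x,r)}<\zeta).
$$
For $x\in\overline D$, $r,u>0$ and a given $f\ge0$, put
$$
k_{x,r}(u,y):=\frac{1}{(r+|y-x|)^{d+\alpha}}\Psi\Big(\frac u{r+|y-x|},\frac{\delta(y)}{r+|y-x|}\Big),\qquad
F_{x,r}(u):=\int_Dk_{x,r}(u,y)f(y)\,dy.
$$
Under \textbf{(F)} we set $r_0:=c_0R$, where $c_0\in(0,1/16)$ is fixed in Section \ref{s:exit}. Our first result describes all harmonic functions, whether or not the BHP holds.

\begin{thm}\label{t:main}
Assume \textbf{(A1)}--\textbf{(A3)} and \textbf{(F)}. For all $Q\in\partial D$, $r\le r_0$ and $f\in\HH(Q,r)$,
$$
f(x)\asymp\int_{\delta(x)}^rw(x,s)F_{Q,r}(s)\,s^{\alpha-1}ds,\qquad x\in D\cap B(Q,r/2).
$$
\end{thm}

\begin{thm}[Boundary Harnack principle]\label{t:criterion}
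Assume \textbf{(A1)}--\textbf{(A3)} and \textbf{(F)}. The BHP holds up to radius $r_0$ if and only if there is $C$ such that
\begin{equation}\label{e:crit}
\int_{\delta(x)}^rw(x,s)\Psi\Big(\frac s\rho,\frac{\delta(y)}\rho\Big)s^{\alpha-1}ds\le Cr^\alpha w(x,r)\Psi\Big(\frac r\rho,\frac{\delta(y)}\rho\Big)
\end{equation}
whenever $x,y\in D$, $\rho=|x-y|$ and $\delta(x)\le r\le r_0\wedge(\rho/8)$. In that case, for $r\le r_0$ and $f\in\HH(Q,r)$,
$$
\frac{f(x)}{w(x,r)}\asymp\frac{f(x')}{w(x',r)},\qquad x,x'\in D\cap B(Q,r/2).
$$
\end{thm}

For the kernels \eqref{e:four}, condition \eqref{e:crit} reduces to an inequality for one number, the decay index
$$
p^*:=\inf\Big\{q>0:\ \inf\big\{(r/\delta(x))^qw(x,r):\ x\in D,\ \delta(x)\le r\le r_0\big\}>0\Big\}.
$$

\begin{thm}\label{t:index}
Assume \textbf{(A2)}, \textbf{(A3)} and \textbf{(F)}, with $\Psi$ given by \eqref{e:four} and $R\le\mathrm{diam}(\partial D)$.
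\begin{itemize}
\item[(a)] $p^*<\alpha+\beta_1$.
\item[(b)] The BHP holds up to radius $r_0$ if and only if $p^*<\alpha+\beta_2$. In particular, it holds whenever $\beta_1\le\beta_2$.
\item[(c)] If $\beta_2<\beta_1$, there is $\mu_0=\mu_0(d,\alpha,\Psi,C_2)$ such that the BHP fails whenever $\kappa\ge\mu_0\delta^{-\alpha}$.
\end{itemize}
\end{thm}

If $\partial D$ has more than one point, the restriction on $R$ can be met by decreasing $R$. In the half-space setting of \cite{KSV1} one has $w(x,r)\asymp1\wedge(x_d/r)^p$ and $p^*=p$, see Remark \ref{r:half}. So the results on the BHP in \cite{KSV1,KSV2} are special cases, and Theorem \ref{t:main} gives the behavior of every harmonic function in the range $p\ge\alpha+\beta_2$, where the BHP fails.

The anomalous Green function estimates of \cite{KSV2,CKSV1} also have a version in fat open sets.

\begin{thm}\label{t:green}
Assume \textbf{(A1)}--\textbf{(A3)}, \textbf{(F)} and $d>\alpha$. Suppose that either $R=\infty$, or $D$ is bounded and $Y$ is not conservative. For $x\ne y$ put $\rho=|x-y|$ and $r=\rho\wedge r_0$. Then the Green function of $Y$ satisfies
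$$
G(x,y)\asymp\frac1{\rho^{d+\alpha}}\int_0^r\!\!\int_0^rw(x,s)w(y,t)\,\Psi\Big(\frac{s+\delta(x)}\rho,\frac{t+\delta(y)}\rho\Big)(st)^{\alpha-1}ds\,dt.
$$
In the bounded case the constants also depend on $D$ and on the bottom of the spectrum of $\EE$.
\end{thm}

Finally, we determine when geometry can be dispensed with altogether. It turns out that this happens exactly in case (a) of \cite[Theorem 1.3]{KSV1}.

\begin{thm}\label{t:all}
Assume \textbf{(A2)}, \textbf{(A3)} and \textbf{(K)}, with $\Psi$ given by \eqref{e:four}.
\begin{itemize}
\item[(a)] If $\beta_1=\beta_2$ and $\beta_3=\beta_4=0$, then the BHP holds for all radii in every open set $D\neq\R^d$. The constant depends only on $d,\alpha,\beta_1,C_2,C_3,C_4$.
\item[(b)] There is a bounded open set $D_*$ in which, for all other values of the parameters, the BHP does not hold up to any positive radius.
\end{itemize}
\end{thm}

We do not compute $w$. Its identification with a power of $\delta$ in \cite{KSV1,CKSV1} uses the additional structure assumed there. We also give no criterion for an individual non-fat set when $\Psi$ is not of the form in Theorem \ref{t:all}(a).

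The paper is organized as follows. Section \ref{s:exit} contains exit time estimates. The central one is Proposition \ref{p:key}, which bounds $w$ by a weighted exit time. Related bounds were obtained with barriers and the box method in \cite[Sections 5 and 6]{KSV1}, and with a box method for non-degenerate kernels in \cite{CC}. Here a short absorption argument replaces both tools. Section \ref{s:carleson} gives a Carleson estimate. Theorems \ref{t:main} and \ref{t:green} are proved in Section \ref{s:fat}, Theorems \ref{t:criterion} and \ref{t:index} in Section \ref{s:bhp}, and Theorem \ref{t:all} in Section \ref{s:all}.

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Unless stated otherwise, constants depend only on $d,\alpha,\Psi,C_2,C_3$, on $\ok$ under \textbf{(F)}, and on $C_4$ under \textbf{(K)}. Lebesgue measure is denoted by $|\cdot|$. Conditions \textbf{(A1)}--\textbf{(A3)} are in force throughout.

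\section{Exit time estimates}\label{s:exit}

\subsection{Preliminaries}
By \cite[Section 3.1]{KSV1}, the process $Y$ can be started from every point of $D$, and its parts in smooth relatively compact open subsets have transition densities. This uses only \textbf{(A3)} and the conditions \textbf{(B1)}--\textbf{(B3)} of that paper, which follow from \textbf{(A1)} and \textbf{(A2)}. By exhaustion, the law of $Y_t$ on $D$ is absolutely continuous for every starting point and every $t>0$. As for any Hunt process, $Y([0,t])$ is relatively compact in $D$ for $t<\zeta$.

Let $V$ be open and let $\phi\ge0$ be a function on $D\cup\{\partial\}$ vanishing on $V$. The L\'evy system formula gives, for $x\in D\cap V$,
\begin{equation}\label{e:levy}
\E_x[\phi(Y_{\tau_V});\tau_V<\infty]\ge\E_x\int_0^{\tau_V}\Big(\int_D\phi(y)J(Y_t,y)\,dy+\kappa(Y_t)\phi(\partial)\Big)dt.
\end{equation}
Equality holds if $\phi$ vanishes on $\overline V$, and either $\phi(\partial)=0$ or $V$ is relatively compact in $D$.

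By \textbf{(A1)} there is $m\ge0$ such that, for $L\ge1$,
\begin{equation}\label{e:Psi}
\Psi(s,t)\lesssim L^m\Psi(s',t')\quad\text{if }s\le Ls',\ t\le Lt';\qquad\Psi(s,t)\lesssim\Psi(s,1)\lesssim1.
\end{equation}
Put $N:=d+\alpha+m$. If $z\in D\cap B(x,r)$ and $y\in D$, then $|z-y|\le r+|y-x|$. Hence
\begin{equation}\label{e:Jk}
\begin{split}
&J(z,y)\gtrsim k_{x,r}(\delta(z),y),\\
&J(z,y)\lesssim L^Nk_{x,r}(\delta(z),y)\quad\text{if } r+|y-x|\le L|z-y|.
\end{split}
\end{equation}

\subsection{Two bounds from the Nash inequality}
The next lemma follows the familiar route through Davies' method and the removal of large jumps, cf.\ \cite{BBCK,CK}. For Lipschitz open sets see \cite[Section 4]{CKSV1}.

\begin{lemma}\label{l:nash}
Let $O\subset D$ be a fat open set with characteristics $(R,\ok)$. The following hold for all $x\in O$, with constants that do not depend on $\kappa$ or $C_3$.
\begin{itemize}
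\item[(a)] $\P_x(Y_t\in E,\ t<\tau_O)\lesssim t^{-d/\alpha}|E|$ for all Borel sets $E$ and $0<t\le R^\alpha$.
\item[(b)] For every $\eps\in(0,1)$ there is $\theta\in(0,1)$ such that
$$\P_x(\tau_{B(x,r)}\le\theta r^\alpha,\ \tau_{B(x,r)}<\tau_O)\le\eps,\qquad r\le R.$$
\end{itemize}
\end{lemma}

\pf Let $\EE^O(u,u)=\frac12\iint_{O\times O}(u(x)-u(y))^2J(x,y)\,dx\,dy$. The closure of $\mathrm{Lip}_c(\overline O)$ under this form is a regular Dirichlet form on $L^2(\overline O,{\bf1}_Odx)$. Let $\overline Y$ be its Hunt process. Since $\sup_x\int_O(1\wedge|x-y|^2)J(x,y)dy<\infty$ and volume grows polynomially, $\overline Y$ is conservative by \cite[Theorem 1.3]{GHM}. By \cite[Theorems 4.4.3, 6.1.1 and 6.1.2]{FOT}, for a.e.\ starting point the part of $Y$ in $O$ is obtained from $\overline Y$ by killing upon leaving $O$ and at rate $\kappa+\int_{D\setminus O}J(\cdot,y)dy$.

\smallskip\noindent
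Step 1: For $x\in O$ and $s\le R$ let
\begin{equation}\label{e:V}
V(x,s):=\{z\in O\cap B(x,s):\ \mathrm{dist}(z,\partial O)>\ok s/2\}.
\end{equation}
Fatness gives $|V(x,s)|\asymp s^d$. For $u\in\mathrm{Lip}_c(\overline O)$ let $M_su(x)$ be the average of $u$ over $V(x,s)$. If $z\in V(x,s)$ and $z'\in V(x,s/2)$, then $J(z,z')\gtrsim s^{-d-\alpha}$. By Jensen's inequality and Fubini's theorem,
$$\|M_su-M_{s/2}u\|_2^2\lesssim s^\alpha\EE^O(u,u),\qquad\|M_su\|_2^2\lesssim s^{-d}\|u\|_1^2.$$
Since $M_su\to u$ pointwise as $s\to0$, summing over the scales $2^{-j}s$ gives
$$
\|u\|_2^2\lesssim s^\alpha\big(\EE^O(u,u)+R^{-\alpha}\|u\|_2^2\big)+s^{-d}\|u\|_1^2
$$
for $s\le R$. For $s>R$ this is trivial. Optimizing in $s$, we obtain
\begin{equation}\label{e:nash}
\|u\|_2^{2+2\alpha/d}\le A\big(\EE^O(u,u)+b\|u\|_2^2\big)\|u\|_1^{2\alpha/d}
\end{equation}
with $A\lesssim1$ and $b=R^{-\alpha}$.

\smallskip\noindent
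Step 2: We use \cite[Theorem 3.25]{CKS}. It says that a regular pure jump form with kernel $j$ which satisfies \eqref{e:nash} has a heat kernel such that, for $\psi\in\mathrm{Lip}_c(\overline O)$, $t>0$ and a.e.\ $x,y$,
$$
p_t(x,y)\le Ct^{-d/\alpha}\exp\big(-|\psi(x)-\psi(y)|+Ct(b+\Theta(\psi))\big).
$$
Here $C=C(d,\alpha,A)$ and $\Theta(\psi)=\sup_x\int(e^{|\psi(x)-\psi(y)|}-1)^2j(x,y)dy$. Taking $\psi=0$, we see that the heat kernel $\overline p_t$ of $\overline Y$ is a.e.\ bounded by a multiple of $t^{-d/\alpha}$ for $t\le R^\alpha$. This gives (a) for a.e.\ $x$. The Markov property at time $t/2$ and absolute continuity give it for all $x$.

The form with kernel $J(x,y){\bf1}_{\{|x-y|\le\ell\}}$ satisfies \eqref{e:nash} with $b\lesssim R^{-\alpha}+\ell^{-\alpha}$. For this form, $\Theta(\psi)\lesssim\ell^{-\alpha}$ if $\psi$ is $\ell^{-1}$-Lipschitz. Using a countable family of such $\psi$, we find that its heat kernel satisfies
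$$p^\ell_t(x,y)\lesssim t^{-d/\alpha}e^{-|x-y|/\ell}\quad\text{a.e.},\qquad t\le(\ell\wedge R)^\alpha.$$
The two generators differ by an operator whose norms on $L^2$ and $L^\infty$ are $\lesssim\ell^{-\alpha}$. By Duhamel's formula, $\int_O|\overline p_t(x,y)-p_t^\ell(x,y)|dy\lesssim t\ell^{-\alpha}$ for a.e.\ $x$. Let $t\le\theta r^\alpha$ and $\ell=Lt^{1/\alpha}$ with $L\ge1$. Then, for a.e.\ $x$,
$$
\P_x(|\overline Y_t-x|>r/4)\lesssim L^{-\alpha}+L^d\exp\big(-\theta^{-1/\alpha}/(8L)\big).
$$
Choose first $L$ and then $\theta$ so that this probability is at most $\eps/2$.

\smallskip\noindent
Step 3: Put $T=\theta r^\alpha$. Observe $\overline Y$ at the times $j2^{-n}T$, $1\le j\le2^n$. For a.e.\ starting point $x$, its positions at these times avoid any given Lebesgue null set. Stopping at the first of these times at which $|\overline Y-x|>r/2$, we get from Step 2 and conservativeness that
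$$
(1-\eps/2)\,\P_x\Big(\max_j|\overline Y_{j2^{-n}T}-x|>r/2\Big)\le\P_x(|\overline Y_T-x|>r/4)\le\eps/2.
$$
By right continuity, $\P_x(\sup_{t\le T}|\overline Y_t-x|>r/2)\le\eps$ for a.e.\ $x$. Now let $x\in O$ be arbitrary. By the Markov property of $Y$ at time $u>0$ and absolute continuity, the probability in (b) is at most $\P_x(\tau_{O\cap B(x,r/2)}\le u)+\eps$. Let $u\downarrow0$. \qed

\begin{lemma}\label{l:interior}
If $x\in D$ and $r\le\delta(x)/2$, then $\E_x\tau_{B(x,r)}\gtrsim r^\alpha$.
\end{lemma}

\pf Apply Lemma \ref{l:nash}(b) with $\eps=1/4$ to $O=B(x,2r)$, which is fat with characteristics $(2r,1/2)$. On $B(x,r)$, the total rate of killing and of jumps out of $O$ is at most $c_1r^{-\alpha}$. So the L\'evy system formula gives $\P_x(\tau_{B(x,r)}\le\theta r^\alpha)\le1/4+c_1\theta$. This is at most $1/2$ after decreasing $\theta$. \qed

\subsection{The survival probability}
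Define the weighted exit time
$$
\Gamma(x,r):=r^{-\alpha}\,\E_x\int_0^{\tau_{B(x,r)}}\Psi(\delta(Y_t)/r,1)\,dt.
$$
By \eqref{e:Psi} and Lemma \ref{l:interior}, for $L\ge1$ and $a>0$,
\begin{equation}\label{e:Gamma}
\Gamma(x,r/L)\lesssim L^{\alpha+m}\Gamma(x,r),\qquad\Gamma(x,r)\ge c(a)>0\quad\text{if }\delta(x)\ge ar.
\end{equation}

Under \textbf{(F)} put $\lambda:=\ok/16$. For $x\in D$ and $r\le R$ there are two disjoint balls $W_i=W_i(x,r)$, $i=1,2$, of radius $\lambda r$, such that
$$
W_i\subset B(x,r/2)\setminus B(x,\lambda r),\qquad\delta>4\lambda r\ \text{ on }W_i.
$$
Indeed, $D\cap B(x,r/2)$ contains a ball $B(A,8\lambda r)$. Four disjoint balls of radius $\lambda r$ fit along a diameter of $B(A,4\lambda r)$, and $B(x,\lambda r)$ meets at most two of them. Let $W_i'$ be the ball concentric with $W_i$ of half the radius. By \eqref{e:levy} and Lemma \ref{l:interior},
\begin{equation}\label{e:W}
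\P_x(Y_{\tau_{B(x,s)}}\in W_i')\gtrsim\Gamma(x,s)\quad\text{for }\frac{\lambda r}2\le s\le\lambda r,\qquad\inf_{z\in W_i'}\E_z\tau_{W_i}\gtrsim r^\alpha.
\end{equation}

\begin{lemma}\label{l:exit}
Assume \textbf{(F)} or \textbf{(K)}. Let $r_*=c_*R$ in the first case, where $c_*\in(0,\lambda/2]$ is a suitable constant, and let $r_*=\infty$ in the second. For $x\in D$, $r\le r_*$ and $\tau=\tau_{B(x,r)}$:
\begin{itemize}
\item[(a)] $\sup_z\E_z\tau\lesssim r^\alpha$.
\item[(b)] For every $\eps>0$, $w(x,r)\le\eps+C(\eps)\Gamma(x,r)$.
\item[(c)] $\P_x(Y_\tau\in B(x,2r))\le1-\eta$ for some constant $\eta\in(0,1)$.
\end{itemize}
Under \textbf{(K)} we also have $w(x,r)\to0$ uniformly as $\delta(x)/r\to0$.
\end{lemma}

\pf We first prove (a), (b) and
\begin{equation}\label{e:far}
\P_x(Y_\tau\notin B(x,2r))\gtrsim\Gamma(x,r),
\end{equation}
where the event includes $Y_\tau=\partial$.

\smallskip\noindent
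\textbf{Case (F).} By Lemma \ref{l:nash}(a) with $O=D$, we have $\sup_z\P_z(\tau>c_1r^\alpha)\le1/2$ for a large $c_1$, provided $c_1r^\alpha\le R^\alpha$. This fixes $c_*$, and (a) follows from the Markov property. Using \eqref{e:W} with the ball $W_1'(x,2r/\lambda)$ gives \eqref{e:far}.

For $s\le r$ let
$$Z_s=\{y\in D\cap B(x,r):\delta(y)<s\},\qquad N_s=\{z\in D\cap B(x,2r):\ok s/2<\delta(z)<2s\}.$$
For $y\in Z_s$, the set $V(y,s)$ of \eqref{e:V} lies in $N_s$. So $|Z_s|\lesssim|N_s|$ by Fubini's theorem. The sets $N_s$ with $s=(\ok/4)^jr$, $j\ge0$, are disjoint. Therefore $|Z_{ar}|\lesssim r^d/n$ for $a=(\ok/4)^n$.

Take $\theta$ from Lemma \ref{l:nash}(b) for $\eps/2$. For $\theta r^\alpha/2\le t\le\theta r^\alpha$,
$$
w(x,r)\le\eps/2+\P_x(Y_t\in Z_{ar})+\P_x(t<\tau,\ \delta(Y_t)\ge ar).
$$
By Lemma \ref{l:nash}(a), the middle term is at most $\eps/2$ if $n=n(\eps)$ is large. Averaging over $t$ gives (b).

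\smallskip\noindent
\textbf{Case (K).} Let $z\in D\cap B(x,r)$. If $\delta(z)\le10r$, then $\kappa(z)\gtrsim r^{-\alpha}$. Otherwise $\int_{3r<|y-z|<5r}J(z,y)dy\gtrsim r^{-\alpha}$. Thus \eqref{e:levy} gives $\P_z(Y_\tau\notin B(x,2r))\gtrsim r^{-\alpha}\E_z\tau$, which proves (a) and \eqref{e:far}.

Let $\sigma$ be the exit time from $B(Y_0,\delta(Y_0)/2)$. By \eqref{e:levy}, Lemma \ref{l:interior} and (a), for $z\in D$ and $L\ge1$,
$$
\P_z(\sigma=\zeta)\ge c_2>0,\qquad\P_z(\sigma<\zeta,\ |Y_\sigma-z|>L\delta(z))\le c_3L^{-\alpha}.
$$
Iterate $\sigma$ $n$ times. Outside an event of probability $(1-c_2)^n+nc_3L^{-\alpha}$, the process dies within $n$ steps, and each step moves it by at most $L$ times its current distance to $\partial D$. It then stays in $B(x,(1+L)^n\delta(x))$ until it dies. Choosing $n$ and then $L$, we find $a=a(\eps)>0$ such that $w(x,r)\le\eps$ if $\delta(x)<ar$. If $\delta(x)\ge ar$, then (b) follows from \eqref{e:Gamma}.

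\smallskip
In both cases, (b) gives $\P_x(Y_\tau\notin B(x,2r))\ge1-w(x,r)\ge\frac12-C(\frac12)\Gamma(x,r)$. Together with \eqref{e:far}, this proves (c). \qed

Under \textbf{(F)} we now fix $c_0:=c_*/8$, so that $r_0=r_*/8$. The term $\eps$ in Lemma \ref{l:exit}(b) can be removed.

\begin{prop}\label{p:key}
Assume \textbf{(F)} or \textbf{(K)}. Then $w(x,r)\lesssim\Gamma(x,r)$ for all $x\in D$ and $r\le r_*$.
\end{prop}

\pf Let $\tau=\tau_{B(x,r/4)}$. By the strong Markov property,
$$
w(x,r)\le\P_x(Y_\tau\in D\setminus B(x,r/2))+\E_x\big[w(Y_\tau,r/2);\,Y_\tau\in B(x,r/2)\big].
$$
For $z\in D\cap B(x,r/4)$ we have $\int_{D\setminus B(x,r/2)}J(z,y)dy\lesssim r^{-\alpha}\Psi(\delta(z)/r,1)$. So the first term is $\lesssim\Gamma(x,r)$. To the second term we apply Lemma \ref{l:exit}(b). Since $B(z,r/2)\subset B(x,r)$ for $z\in B(x,r/2)$, the strong Markov property gives
$$\E_x\big[\Gamma(Y_\tau,r/2);\,Y_\tau\in B(x,r/2)\big]\lesssim\Gamma(x,r).$$
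Thus, for every $\eps>0$,
$$
w(x,r)\le c_1(\eps)\Gamma(x,r)+\eps\,w(x,r/4).
$$
By \eqref{e:Gamma}, $\Gamma(x,r/4)\le c_2\Gamma(x,r)$ with $c_2\ge1$ independent of $\eps$. Take $\eps=1/(2c_2)$ and iterate to get
$$
w(x,r)\le c_1\sum_{j=0}^{n-1}(\eps c_2)^j\,\Gamma(x,r)+\eps^n\le2c_1\Gamma(x,r)+\eps^n.
$$
Let $n\to\infty$. \qed

\section{Carleson's estimate}\label{s:carleson}

As in \cite{KSV1}, a function is called harmonic in an open set $V\subset D$ if it is finite there and regular harmonic in every relatively compact open subset of $V$.

\begin{lemma}\label{l:class}
If $f:D\to[0,\infty)$ is harmonic in $D\cap B(Q,r)$ and vanishes continuously on $\partial D\cap B(Q,r)$, then $f\in\HH(Q,r)$.
\end{lemma}

\pf Let $r'<r$, $U=D\cap B(Q,r')$ and $U_n=U\cap\{\delta>1/n\}$. For $x\in U_n$,
$$
f(x)=\E_x[f(Y_{\tau_U});\tau_{U_n}=\tau_U]+\E_x[f(Y_{\tau_{U_n}});\tau_{U_n}<\tau_U].
$$
The last term is at most $\sup_{U\setminus U_n}f$, which tends to $0$. On $\{\tau_U<\zeta\}$ we have $\tau_{U_n}=\tau_U$ for large $n$. So the first term increases to $\E_xf(Y_{\tau_U})$. \qed

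The following form of Carleson's estimate does not use a reference point. The proof is a weighted maximum argument of the kind used for the Harnack inequality in \cite{CS}.

\begin{prop}\label{p:carleson}
Assume \textbf{(F)} or \textbf{(K)}. Let $x_0\in D$, $r\le r_*$, and let $f\ge0$ be regular harmonic in $B(x_0,r)$. Then
$$
f(x)\lesssim\Lambda:=r^\alpha F_{x_0,r}(r+\delta(x_0)),\qquad x\in D\cap B(x_0,r/2).
$$
\end{prop}

\pf The functions $\E_\cdot[(f\wedge n)(Y_{\tau_{B(x_0,r)}})]$ are bounded, regular harmonic in $B(x_0,r)$, and increase to $f$. So we may assume that $f$ is bounded. Put $\ell(x)=1-|x-x_0|/r$ and
$$M=\sup\{\ell(x)^Nf(x):x\in D\cap B(x_0,r)\}<\infty.$$
With $\eta$ from Lemma \ref{l:exit}(c), fix $\vartheta\in(0,1/4)$ such that $c_1:=(1-\eta)(1-2\vartheta)^{-N}<1$.

Let $x\in D\cap B(x_0,r)$, $s=\vartheta\ell(x)r$ and $\tau=\tau_{B(x,s)}$. On $B(x,2s)$ we have $\ell\ge(1-2\vartheta)\ell(x)$. Hence
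$$
\E_x[f(Y_\tau);Y_\tau\in B(x,2s)]\le c_1\ell(x)^{-N}M.
$$
If $z\in D\cap B(x,s)$ and $y\in D\setminus B(x,2s)$, then $r+|y-x_0|\le(4r/s)|z-y|$ and $\delta(z)\le r+\delta(x_0)$. By \eqref{e:levy}, \eqref{e:Jk} and Lemma \ref{l:exit}(a),
$$
\E_x[f(Y_\tau);Y_\tau\notin B(x,2s)]\lesssim s^\alpha(r/s)^NF_{x_0,r}(r+\delta(x_0))\lesssim\ell(x)^{-N}\Lambda.
$$
Adding the two bounds gives $M\le c_1M+c_2\Lambda$. Therefore $M\lesssim\Lambda$. \qed

\section{Estimates in fat open sets}\label{s:fat}

In this section and the next we assume \textbf{(F)}.

\begin{lemma}\label{l:w}
For $x\in D$ and $r\le r_*$ we have $w(x,r)\asymp\Gamma(x,r)\asymp w(x,r/2)$. Moreover, $w(x,r)\ge c(a)>0$ if $\delta(x)\ge ar$.
\end{lemma}

\pf Applying \eqref{e:W} with the ball $W_1'(x,r/\lambda)$ gives $\Gamma(x,r)\lesssim w(x,r)$. By Proposition \ref{p:key} and \eqref{e:Gamma},
$$w(x,r)\le w(x,r/2)\lesssim\Gamma(x,r/2)\lesssim\Gamma(x,r).$$
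The last assertion follows from \eqref{e:Gamma}. \qed

Call a Borel function $H:(0,\infty)\to[0,\infty]$ \emph{admissible} if $H(u)\le C_1H(v)$ whenever $u\le2v$. The functions $\Psi(\cdot/\rho,t)$ and $F_{x,r}$ are admissible. For admissible $H$ and a fixed $x\in D$ put
$$
\II_r[H]:=\int_0^rw(x,s)H(s+\delta(x))\,s^{\alpha-1}ds.
$$
By Lemma \ref{l:w}, for $r\le r_*$,
\begin{equation}\label{e:I}
\II_r[H]\asymp\II_{r/2}[H]\gtrsim r^\alpha w(x,r)H(r+\delta(x)).
\end{equation}

\begin{lemma}\label{l:potential}
If $H$ is admissible, $x\in D$ and $r\le r_*$, then
$$\E_x\int_0^{\tau_{B(x,r)}}H(\delta(Y_t))\,dt\asymp\II_r[H].$$
\end{lemma}

\pf Let $s_j=2^{-j}r$ and $\tau_j=\tau_{B(x,s_j)}$. By Lemma \ref{l:exit}(a), $\tau_j\downarrow0$ a.s., and
$$
\E_x\int_{\tau_{j+1}}^{\tau_j}H(\delta(Y_t))\,dt\lesssim w(x,s_{j+1})\,s_j^\alpha H(s_j+\delta(x)).
$$
Summing over $j$ gives the upper bound.

For the lower bound put $b=\delta(x)\wedge r$. By Lemma \ref{l:interior},
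$$\II_b[H]\lesssim b^\alpha H(\delta(x))\lesssim\E_x\int_0^{\tau_{B(x,b/2)}}H(\delta(Y_t))\,dt.$$
Next let $\delta(x)\le s\le r$. By \eqref{e:W} and Lemma \ref{l:w}, with probability $\gtrsim w(x,s)$ the process leaves $B(x,\lambda s)$ by jumping into $W_1'(x,s)$. It then stays in $W_1(x,s)$ for a mean time $\gtrsim s^\alpha$. On this ball $4\lambda s<\delta<2s$. Hence
$$
w(x,s)H(s+\delta(x))\,s^\alpha\lesssim\E_x\int_0^{\tau_{B(x,r)}}H(\delta(Y_t)){\bf1}_{\{4\lambda s<\delta(Y_t)<2s\}}\,dt.
$$
Integrate this with respect to $ds/s$. \qed

Taking $H=\Psi(\cdot/r,1)$ and using Lemma \ref{l:w}, we obtain
\begin{equation}\label{e:renewal}
\int_{\delta(x)}^rw(x,s)\Psi(s/r,1)\,s^{\alpha-1}ds\lesssim r^\alpha w(x,r),\qquad\delta(x)\le r\le r_*.
\end{equation}

\begin{prop}\label{p:centered}
Let $x\in D$, $r\le r_*$, and let $f:D\to[0,\infty]$ be regular harmonic in $B(x,r)$. Then $f(x)\asymp\II_r[F_{x,r}]$.
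\end{prop}

\pf Write $F=F_{x,r}=F_1+F_2$, where $F_1$ is the integral over $D\cap B(x,r/2)$. Both parts are admissible. Put $\Lambda=r^\alpha F(r+\delta(x))$ and $\tau=\tau_{B(x,\lambda r)}$. By \eqref{e:levy}, \eqref{e:Jk}, Lemma \ref{l:potential} and \eqref{e:I},
\begin{equation}\label{e:F2}
\E_x[f(Y_\tau);Y_\tau\notin B(x,r/2)]\asymp\E_x\int_0^\tau F_2(\delta(Y_t))\,dt\asymp\II_r[F_2].
\end{equation}
By Proposition \ref{p:carleson}, Lemma \ref{l:w} and \eqref{e:I},
$$\E_x[f(Y_\tau);Y_\tau\in B(x,r/2)]\lesssim\Lambda w(x,r)\lesssim\II_r[F].$$
This proves the upper bound.

Proposition \ref{p:carleson} also gives $F_1(u)\lesssim r^{-\alpha}\Psi(u/r,1)\Lambda$. So $\II_r[F_1]\lesssim\Lambda\Gamma(x,r)$ by Lemma \ref{l:potential}. In view of \eqref{e:F2}, it remains to show that $f(x)\gtrsim\Lambda\Gamma(x,r)$.

Since $W_1(x,r)$ and $W_2(x,r)$ are disjoint, one of them, say $W_i$, satisfies
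$$
r^\alpha\int_{D\setminus W_i}k_{x,r}(r+\delta(x),y)f(y)\,dy\ge\Lambda/2.
$$
On $W_i$ we have $r+\delta(x)\le2r+\delta\lesssim\delta$. Apply \eqref{e:levy} with $V=W_i$. By \eqref{e:Jk} and \eqref{e:W}, we get $f\gtrsim\Lambda$ on $W_i'$. Using \eqref{e:W} and Lemma \ref{l:w} once more,
$$f(x)\gtrsim\Lambda\,\P_x(Y_\tau\in W_i')\gtrsim\Lambda\Gamma(x,\lambda r)\asymp\Lambda\Gamma(x,r).$$
\qed

\noindent
\textbf{Proof of Theorem \ref{t:main}.} The function $f$ is regular harmonic in $B(x,r/4)\subset B(Q,3r/4)$, and $F_{x,r/4}\asymp F_{Q,r}$ by \eqref{e:Psi}. Thus $f(x)\asymp\II_r[F_{Q,r}]$ by Proposition \ref{p:centered} and \eqref{e:I}. For $s\ge\delta(x)$ we may replace $s+\delta(x)$ by $s$. Finally, $2\delta(x)<r$, and by Lemma \ref{l:w} the integrals over $(0,\delta(x))$ and $(\delta(x),2\delta(x))$ are comparable. \qed

\noindent
\textbf{Proof of Theorem \ref{t:green}.} We first note that the semigroup $P_t$ of $Y$ satisfies
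\begin{equation}\label{e:ultra}
\sup_zP_t\phi(z)\lesssim t^{-d/\alpha}\|\phi\|_1,\qquad t>0,\ \phi\ge0.
\end{equation}
For $t\le R^\alpha$ this is Lemma \ref{l:nash}(a). If $D$ is bounded, it follows that $P_t$ is compact on $L^2(D)$. An eigenfunction with zero energy would be constant, and $Y$ would be conservative. So the bottom of the spectrum is positive, and \eqref{e:ultra} holds for large $t$ as well. Splitting the time integral at $r^\alpha$ and using $d>\alpha$, we get
\begin{equation}\label{e:Gphi}
\sup_z\E_z\int_0^\zeta\phi(Y_t)\,dt\lesssim r^\alpha\sup\phi+r^{\alpha-d}\|\phi\|_1.
\end{equation}

By symmetry and absolute continuity, $Y$ has a symmetric Green function which is excessive in each variable. By Hunt's switching identity, $G(\cdot,y)$ is regular harmonic in every open set whose closure does not contain $y$. See \cite[VI.(1.4) and VI.(1.16)]{BG}. Proposition \ref{p:centered} and \eqref{e:I} now give $G(x,y)\asymp\II_r[F]$, where
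$$
F(u)=\E_y\int_0^\zeta k(u,Y_t)\,dt,\qquad k=k_{x,r/2}.
$$
Note that $r\asymp\rho$. For $z\in D\cap B(y,r)$ we have $k(u,z)\asymp\rho^{-d-\alpha}\Psi(u/\rho,\delta(z)/\rho)$. By Lemma \ref{l:potential}, the part of $F(u)$ coming from $t<\tau_{B(y,r)}$ is comparable to
\begin{equation}\label{e:Fu}
\rho^{-d-\alpha}\int_0^rw(y,t)\Psi\Big(\frac u\rho,\frac{t+\delta(y)}\rho\Big)t^{\alpha-1}dt.
\end{equation}
For all $z\in D$ we have $k(u,z)\lesssim\Psi(u/\rho,1)(r+|z-x|)^{-d-\alpha}$. By the strong Markov property and \eqref{e:Gphi}, the remaining part of $F(u)$ is $\lesssim w(y,r)\rho^{-d}\Psi(u/\rho,1)$. By \eqref{e:I}, this is dominated by \eqref{e:Fu}. Hence $F(u)$ is comparable to \eqref{e:Fu}, and the theorem follows. \qed

\section{Boundary Harnack principle}\label{s:bhp}

\noindent
\textbf{Proof of Theorem \ref{t:criterion}.} Assume \eqref{e:crit}. Let $f\in\HH(Q,r)$, $r\le r_0$, $x\in D\cap B(Q,r/2)$ and $\Lambda=r^\alpha F_{Q,r}(r)$. Since $\Lambda$ does not depend on $x$, it suffices to prove that $f(x)\asymp\Lambda w(x,r)$.

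The lower bound follows by restricting the integral in Theorem \ref{t:main} to $(r/2,r)$. For the upper bound, write $F_{Q,r}=F_1+F_2$, where $F_1$ is the integral over $D\cap B(x,r/8)$. On this set $f\lesssim\Lambda$, by Proposition \ref{p:carleson} applied in $B(x,r/4)$. So $F_1(s)\lesssim r^{-\alpha}\Psi(s/r,1)\Lambda$, and by \eqref{e:renewal} the contribution of $F_1$ is $\lesssim\Lambda w(x,r)$.

For $y\notin B(x,r/8)$ we have $r+|y-Q|\asymp|x-y|$. Apply \eqref{e:crit} with radius $r/64$ and integrate it against $|x-y|^{-d-\alpha}f(y)dy$. This shows that the contribution of $F_2$ from $s\le r/64$ is $\lesssim\Lambda w(x,r)$. The same bound holds for $s\ge r/64$ by Lemma \ref{l:w}.

Conversely, assume the BHP. We test it on functions whose exterior data are concentrated near $y$, as in \cite[Section 7]{KSV1}. By Lemma \ref{l:w} it is enough to prove \eqref{e:crit} for $r\le r_0/3$. Choose $Q\in\partial D$ with $|x-Q|=\delta(x)$, and put
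$$U=B(Q,3r),\qquad E=B\big(y,(\delta(y)\wedge r)/2\big),\qquad H(u)=\Psi(u/\rho,\delta(y)/\rho).$$
Then $B(x,r)\subset U\subset B(x,4r)$. The functions
\begin{equation}\label{e:test}
f(z)=\P_z(Y_{\tau_U}\in E),\qquad g(z)=\P_z(\tau_U<\zeta)
\end{equation}
belong to $\HH(Q,3r)$. Since $\rho\ge8r$, all distances between points of $U$ and $E$ are comparable to $\rho$. By \eqref{e:levy},
$$
f(z)\asymp|E|\rho^{-d-\alpha}\,\E_z\int_0^{\tau_U}H(\delta(Y_t))\,dt,\qquad z\in D\cap U.
$$
Take $x'\in D\cap B(Q,r)$ with $\delta(x')\ge\ok r$. By Lemmas \ref{l:exit}(a), \ref{l:w} and \ref{l:potential},
\begin{align*}
f(x)&\gtrsim|E|\rho^{-d-\alpha}\,\II_r[H],& g(x)&\le w(x,r),\\
f(x')&\lesssim|E|\rho^{-d-\alpha}\,r^\alpha H(r),& g(x')&\ge w(x',4r)\gtrsim1.
\end{align*}
The inequality $f(x)g(x')\le Cf(x')g(x)$ now yields \eqref{e:crit}. \qed

If \textbf{(K)} also holds, the last assertion of Lemma \ref{l:exit} shows that the functions \eqref{e:test} vanish continuously on $\partial D\cap U$. So in this case the criterion is unchanged if the BHP is required only for the harmonic functions considered in \cite{KSV1}.

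\begin{lemma}\label{l:index}
\begin{itemize}
\item[(a)] If $q>p^*$, there is $C$ such that $w(x,s)\le C(r/s)^qw(x,r)$ for all $x\in D$ and $s\le r\le r_0$.
\item[(b)] Let $b>0$. Suppose that there is $C$ such that
$$\int_{\delta(x)}^rw(x,s)s^{b-1}ds\le Cr^bw(x,r)\qquad\text{whenever }\delta(x)\le r\le r_0.$$
Then $p^*<b$.
\end{itemize}
\end{lemma}

\pf In this proof the constants may depend on the constants in the hypotheses.

(a) For $z\in W_1'(x,s)$ we have $B(x,r)\subset B(z,2r)$ and $\delta(z)>4\lambda s$. By the definition of $p^*$ and Lemma \ref{l:w}, $w(z,2r)\gtrsim(s/r)^q$. By the strong Markov property, \eqref{e:W} and Lemma \ref{l:w},
$$
w(x,r)\gtrsim(s/r)^q\,\P_x\big(Y_{\tau_{B(x,\lambda s)}}\in W_1'(x,s)\big)\gtrsim(s/r)^qw(x,s).
$$

(b) We may assume that $1/C<b$. By Lemma \ref{l:w} we need only consider $2\delta(x)\le r\le r_0$. Let $I(r)$ denote the integral. Then $rI'(r)\ge I(r)/C$ a.e., and $I(2\delta(x))\gtrsim\delta(x)^b$ by Lemma \ref{l:w}. Hence $I(r)\gtrsim\delta(x)^b(r/\delta(x))^{1/C}$. Using the hypothesis again, we get $w(x,r)\gtrsim(\delta(x)/r)^{b-1/C}$. \qed

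\noindent
\textbf{Proof of Theorem \ref{t:index}.} The following are immediate from \eqref{e:four}, for $0<s\le s'\le1$ and $t>0$:
\begin{align}
&s^{\beta_1}\lesssim\Psi(s,1)\le c(\gamma)s^\gamma&&\text{if }\gamma<\beta_1,\label{e:P1}\\
&\Psi(s,t)\le c(\gamma)(s/s')^\gamma\Psi(s',t)&&\text{if }\gamma<\beta_1\wedge\beta_2,\label{e:P2}\\
&\lim_{t\to0}\frac{\Psi(s,t)}{\Psi(s',t)}=\Big(\frac s{s'}\Big)^{\beta_2}\Big[\frac{\log(1+1/s)}{\log(1+1/s')}\Big]^{\beta_4}\ge\Big(\frac s{s'}\Big)^{\beta_2}.\label{e:P3}
\end{align}

(a) By \eqref{e:renewal} and \eqref{e:P1}, Lemma \ref{l:index}(b) applies with $b=\alpha+\beta_1$.

(b) Suppose that $p^*<\alpha+\beta_2$. By (a), there are $q$ and $\gamma<\beta_1\wedge\beta_2$ with $p^*<q<\alpha+\gamma$. By Lemma \ref{l:index}(a) and \eqref{e:P2}, the left-hand side of \eqref{e:crit} is at most a constant times
$$
r^\alpha w(x,r)\Psi(r/\rho,\delta(y)/\rho)\int_0^r(s/r)^{\alpha+\gamma-q}\,\frac{ds}s.
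$$
The integral is a finite constant. So \eqref{e:crit} holds, and with it the BHP.

Conversely, suppose that the BHP holds, and let $\delta(x)\le r\le r_0$. Since $\mathrm{diam}(\partial D)>16r$, there is $Q'\in\partial D$ with $|x-Q'|>8r$. Divide \eqref{e:crit} by $\Psi(r/\rho,\delta(y)/\rho)$ and let $y\to Q'$. By \eqref{e:P3} and Fatou's lemma, Lemma \ref{l:index}(b) applies with $b=\alpha+\beta_2$.

(c) Fix $q$ and $\gamma$ with $\alpha+\beta_2<q<\alpha+\gamma<\alpha+\beta_1$, and suppose that $\kappa\ge\mu\delta^{-\alpha}$. The constants $c_i$ below do not depend on $D$, $\kappa$ or $\mu$. Let $z\in D$, $O=B(z,\delta(z))$, and let $\sigma$ be the exit time from $B(Y_0,\delta(Y_0)/2)$. By \eqref{e:levy}, $\E_z\sigma\le c_1\delta(z)^\alpha/\mu$. By Lemma \ref{l:nash}(b) and Markov's inequality,
$$\P_z(\sigma<\tau_O)\le2^{-q-1}+c_2/\mu.$$
For $z'\in B(z,\delta(z)/2)$, \eqref{e:Psi} and \eqref{e:P1} give
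$$
\int_{D\setminus O}\delta(y)^qJ(z',y)\,dy\le c_3\delta(z)^\gamma\int_{|y-z|\ge\delta(z)}|y-z|^{q-d-\alpha-\gamma}dy=c_4\delta(z)^{q-\alpha}.
$$
Since $\delta\le2\delta(z)$ on $O$, it follows that
$$
\E_z[\delta(Y_\sigma)^q;\sigma<\zeta]\le\big(1/2+(2^qc_2+c_1c_4)/\mu\big)\delta(z)^q\le\delta(z)^q
$$
for $\mu\ge\mu_0:=2(2^qc_2+c_1c_4)$.

Let $\sigma_0=0,\sigma_1,\sigma_2,\dots$ be the iterates of $\sigma$. With the convention $\delta(\partial)=0$, the sequence $\delta(Y_{\sigma_n})^q$ is a supermartingale. The times $\sigma_n$ cannot accumulate before $\zeta$, because $Y$ has left limits in $D$ there. On $[\sigma_n,\sigma_{n+1})$ we have $\delta(Y_t)\le\frac32\delta(Y_{\sigma_n})$. By \eqref{e:W}, Lemma \ref{l:w} and the maximal inequality,
$$
w(x,r)\lesssim\P_x\Big(\sup_{t<\zeta}\delta(Y_t)>4\lambda r\Big)\lesssim(\delta(x)/r)^q,\qquad r\le r_0.
$$
Thus $p^*\ge q>\alpha+\beta_2$, and the BHP fails by (b). \qed

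\begin{remark}\label{r:half}{\rm
Consider the setting of \cite[Theorem 1.3]{KSV1}, with $d\ge2$, any $p\in((\alpha-1)_+,\alpha+\beta_1)$, and killing function $\kappa_p=C(\alpha,p,{\mathcal B})x_d^{-\alpha}$. Let $U=\{|\widetilde y|<1/2,\ 0<y_d<1/2\}$. Lemmas 5.7 and 5.9 of \cite{KSV1} state that
$$\E_x\int_0^{\tau_U}(Y_t^d)^{\beta_1}|\log Y_t^d|^{\beta_3}dt\asymp x_d^p,\qquad x=(\widetilde0,x_d),\ x_d<1/4.$$
Since $D\cap B(x,1/4)\subset U\subset B(x,1)$, Lemma \ref{l:w} and the invariance of the process give $w(x,r)\asymp1\wedge(x_d/r)^p$. So $p^*=p$, and Theorem \ref{t:main} reads
$$
f(x)\asymp x_d^p\int_{x_d}^rF_{Q,r}(s)\,s^{\alpha-p-1}ds.
$$
The function $w$ decreases when $\kappa$ increases. For these kernels, the BHP therefore holds for every Borel function $0\le\kappa\le\kappa_p$ if $p<\alpha+\beta_2$. It fails for every $\kappa\ge\kappa_p$ satisfying \textbf{(A3)} if $p\ge\alpha+\beta_2$.
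}\end{remark}

\section{Proof of Theorem \ref{t:all}}\label{s:all}

In this section we assume \textbf{(K)} but not \textbf{(F)}.

\medskip\noindent
\textbf{Proof of (a).} Here $\Psi(s,t)=(s\wedge1)^{\beta_1}(t\wedge1)^{\beta_1}$. Let $f\in\HH(Q,r)$ and $x\in D\cap B(Q,r/2)$. We show that
\begin{equation}\label{e:factor}
f(x)\asymp\Gamma(x,r)\,r^\alpha F_{Q,r}(r),
\end{equation}
which implies the BHP. As in \cite{BKK08}, the point is to absorb the part of the integral near $x$.

We use only that $f$ is regular harmonic in $B(x,r/4)$. So, as in Proposition \ref{p:carleson}, we may assume that $f$ is bounded. Put $k=k_{x,r/4}$ and
$$\Lambda=r^\alpha\int_Dk(r,y)f(y)\,dy\asymp r^\alpha F_{Q,r}(r).$$
Then $\Lambda<\infty$, and $f\lesssim\Lambda$ on $D\cap B(x,r/8)$ by Proposition \ref{p:carleson}. On $D\cap B(x,r/4)$ we have $\delta\le r$. Hence the product form of $\Psi$ gives
\begin{equation}\label{e:prod}
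k(\delta(z),y)\asymp\Psi(\delta(z)/r,1)\,k(r,y),\qquad z\in D\cap B(x,r/4),\ y\in D.
\end{equation}
Stop $Y$ upon leaving $B(x,r/16)$, and distinguish whether or not it lands in $B(x,r/8)$. By \eqref{e:levy}, \eqref{e:Jk}, \eqref{e:prod}, Proposition \ref{p:key} and \eqref{e:Gamma},
$$
f(x)\lesssim\Lambda w(x,r/16)+\Lambda\Gamma(x,r/16)\lesssim\Lambda\Gamma(x,r).
$$

For $\vartheta\le1/8$, the contribution of $B(x,\vartheta r)$ to $\Lambda$ is at most $c_1\vartheta^d\Lambda$. Fix $\vartheta$ with $c_1\vartheta^d\le1/2$. Stopping $Y$ upon leaving $B(x,\vartheta r)$ and using \eqref{e:levy}, \eqref{e:Jk} and \eqref{e:prod}, we get $f(x)\gtrsim\Lambda\Gamma(x,\vartheta r)$. By the strong Markov property, Lemma \ref{l:exit}(a) and Proposition \ref{p:key},
$$
\Gamma(x,r)\lesssim\Gamma(x,\vartheta r)+w(x,\vartheta r)\lesssim\Gamma(x,\vartheta r).
$$
This proves \eqref{e:factor}. \qed

\noindent
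\textbf{Proof of (b).} Let $e$ be a unit vector. For $a,b,t,t'\in\{2^{-n}:n\ge0\}$ with $a\le b$, consider the configuration of four balls
$$
B_1=B(ae,a),\quad B_2=B(4e,b),\quad B_3=B(20e,t),\quad B_4=B(24e,t').
$$
Choose pairwise disjoint balls $B(z_n,30\eps_n)$, $n\ge1$, inside the unit ball. In the $n$-th ball place the image of one configuration under $x\mapsto z_n+\eps_nx$, in such a way that every configuration is used infinitely often. Let $D_*$ be the union of all these images.

Suppose that the BHP holds in $D_*$ up to some positive radius. Our assumptions are invariant under translations and dilations, and every configuration occurs at arbitrarily small scales. So for each configuration we may rescale to $z_n=0$, $\eps_n=1$, and apply the BHP with $Q=0$ and $r=10$. The constant does not depend on the configuration.

Put $U=D_*\cap B(0,10)=B_1\cup B_2$, $x_1=ae$ and $x_2=4e$. Let
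$$f(z)=\P_z(Y_{\tau_U}\in B_3),\qquad g(z)=\P_z(Y_{\tau_U}\in B_4).$$
By \eqref{e:levy},
$$f(z)\asymp t^d\,\E_z\int_0^{\tau_U}\Psi(\delta(Y_s),t)\,ds,\qquad z\in U.$$
Since $\E_z\int_0^\zeta\kappa(Y_s)ds\le1$, condition \textbf{(K)} shows that the total mean times spent in $B_1$ and $B_2$ are $\lesssim a^\alpha$ and $\lesssim b^\alpha$, from any starting point. Also, $\P_{x_1}(Y_{\tau_{B_1}}\in B_2)\lesssim a^\alpha b^d\Psi(a,b)$. Together with Lemma \ref{l:interior}, this gives $f(x_2)\asymp t^db^\alpha\Psi(b,t)$ and
$$
t^da^\alpha\Psi(a,t)\lesssim f(x_1)\lesssim t^da^\alpha\big(\Psi(a,t)+b^{d+\alpha}\Psi(a,b)\Psi(b,t)\big).
$$
The same bounds hold for $g$, with $t'$ in place of $t$. Thus the BHP implies
\begin{equation}\label{e:cross}
\frac{\Psi(a,t)}{\Psi(b,t)}\le C\Big(\frac{\Psi(a,t')}{\Psi(b,t')}+b^{d+\alpha}\Psi(a,b)\Big)
\end{equation}
for all configurations. We specialize this in three ways, with $u\in\{2^{-n}:n\ge0\}$.

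First take $a=ub$, $t=b$, $t'=1$, and let $b\to0$. This gives
$$u^{\beta_1}\big[\log(1+1/u)/\log2\big]^{\beta_3}\le Cu^{\beta_1}$$
for all $u$, so $\beta_3=0$. Next take $a=ub$, $t=1$, and let $t'\to0$ and then $b\to0$. By \eqref{e:P3} we get $u^{\beta_1}\le Cu^{\beta_2}$, so $\beta_1\ge\beta_2$. Finally take $b=t'=1$ and let $t\to0$. Since $\beta_3=0$, we obtain
$$a^{\beta_2}[\log(1+1/a)]^{\beta_4}\le C'a^{\beta_1}$$
for all $a$. Hence $\beta_1=\beta_2$ and $\beta_4=0$. \qed

\end{document}
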